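\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\s}{\mf{s}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[On the values of primitive invariants]{On the values of primitive invariants in the exterior algebra of a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exterior algebra, primitive invariants, principal $sl_2$, Hitchin's conjecture.}
\subjclass[2020]{17B20, 17B25, 17B56}

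\begin{abstract}
We study the restriction of the primitive invariant forms of a simple complex Lie algebra to its irreducible summands under a principal $sl_2$. Hitchin conjectured that each such form is non-zero on a summand whose dimension equals its degree. We prove that in any given degree this is true for all but finitely many simple Lie algebras, with no exception if the degree is prime. We also prove the conjecture for $G_2$, $F_4$ and $E_6$, and for each of $E_7$ and $E_8$ in all degrees but one.
\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a complex simple Lie algebra with exponents $m_1\le\dots\le m_r$. The invariant alternating forms on $\g$ are generated by primitive forms $P_1,\dots,P_r$ of degrees $2m_i+1$. In \cite{DPP,DMPP} certain modules of covariants are shown to be free over $\bigwedge(P_1,\dots,P_{r-1})$, by recognizing a non-zero multiple of $P_r$ in a pairing of two covariants. Here we are concerned with the values taken by the $P_i$ themselves.

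The numbers $2m_i+1$ occur in $\g$ a second time. By a theorem of Kostant \cite{K2}, they are the dimensions of the irreducible summands of $\g$ under a principal three-dimensional subalgebra. Hitchin \cite{H1,H2} conjectured that the two occurrences match: \emph{every non-zero primitive form of degree $d$ restricts to a volume form on some irreducible summand of dimension $d$}. We prove this in the following cases:
\begin{enumerate}
\item $d$ is arbitrary and $\g$ is classical, outside a finite set which depends on $d$ and is explicitly bounded;
\item $d$ is prime and $\g$ is arbitrary;
\item $\g$ is exceptional and $(\g,d)$ is neither $(E_7,15)$ nor $(E_8,35)$.
\end{enumerate}

For $sl(n)$ the value in question is a non-zero multiple of a polynomial in $n$. To see that this polynomial is not zero, we evaluate it at an integer too small for the summand to exist. There it becomes a constant whose positivity is a theorem of Dzhumadil'daev \cite{Dz}. Cases (2) and (3) come from two congruences, modulo $p=d$ and modulo $p=d+2$. Both use a principal unipotent element, which has order $p$ modulo $p$, to reduce the value of the form to the differential of an invariant polynomial at a nilpotent element. The second congruence is useful because $d+2$ is prime for every composite degree $d$ of an exceptional algebra.

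Hitchin \cite{H2} verified his conjecture for the forms arising from transitive actions on odd-dimensional spheres, the Pfaffian form among them. Bushek and Kumar \cite{BK} reduced it to the simply laced case. The closest work is that of Jia \cite{J}, who obtained the case of $sl(n)$ in prime degree. We claim no novelty for that case, which we recover on the way.

We do not prove the full conjecture. What is left is described in Corollary \ref{cor}: two exceptional cases, and the possibility that an explicit polynomial has an integer zero.

\section{The principal decomposition}
Fix a principal triple $\{e,h,f\}$ in $\g$, with span $\s$. We call \emph{component} an irreducible $\s$-submodule of $\g$. Throughout, $m\ge1$ and $d=2m+1$. Consider the statement
\begin{itemize}
\item[$(H_d)$] for every non-zero primitive form $\omega$ of degree $d$ on $\g$ there is a component $V$ of dimension $d$ such that $\omega|_V\neq0$.
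\end{itemize}
It is vacuous unless $m$ is an exponent. Hitchin's conjecture, in the formulation of \cite{BK}, says that $(H_d)$ always holds. We shall prove the following.

\begin{theorem}\label{main}\
\begin{enumerate}
\item For every $d$, fewer than $3m^2$ classical simple Lie algebras fail to satisfy $(H_d)$. All of them have rank less than $d^{d^2}$.
\item If $d$ is prime, every simple Lie algebra satisfies $(H_d)$.
\item If $\g$ is exceptional, $(H_d)$ holds for all $d$, except possibly for $d=15$ in type $E_7$ and $d=35$ in type $E_8$.
\end{enumerate}
\end{theorem}

In Section \ref{classical} we define polynomials $c_m$ with rational coefficients. In terms of them we obtain:

\begin{corollary}\label{cor}
Hitchin's conjecture is true if and only if it is true in the two cases left out in Theorem \ref{main}(3) and, for all $m$ with $2m+1$ composite, $c_m$ has no integer zero greater than $m$.
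\end{corollary}

Let us recall how primitive forms are obtained. As in Rosset's proof of the Amitsur--Levitzki theorem \cite{Ro}, we use anticommuting variables $\xi_0,\xi_1,\dots$. Given $v_0,\dots,v_{2m}\in\g$, set
$$X=\sum_i\xi_iv_i,\qquad Y=\sum_{i<j}\xi_i\xi_j[v_i,v_j].$$
Let $Q$ be an invariant polynomial of degree $m+1$, viewed as a symmetric multilinear form. Its transgression $t(Q)$ is defined by
\begin{equation}\label{trans}
Q(X,Y,\dots,Y)=t(Q)(v_0,\dots,v_{2m})\,\xi_0\cdots\xi_{2m}.
\end{equation}
The map $t$ takes values in the space of primitive forms, and sends a system of basic invariants to a basis of this space (see \cite[Theorem 64]{K3}). For a representation $\pi$ put $Q_\pi(x)=\tr\pi(x)^{m+1}$. Since $\pi(Y)=\pi(X)^2$, we have, as in \cite{K1},
\begin{equation}\label{trace}
\begin{aligned}
t(Q_\pi)(v_0,\dots,v_{2m})&=\tr St_d(\pi(v_0),\dots,\pi(v_{2m}))\\
&=d\,\tr\big(St_{2m}(\pi(v_0),\dots,\pi(v_{2m-1}))\,\pi(v_{2m})\big).
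\end{aligned}
\end{equation}
Here $St_k$ is the standard polynomial, and the second equality holds because a cycle of odd length is even.

Outside type $D$ the exponents are distinct. Hence, to prove $(H_d)$, it is then enough to find one $Q$ such that $t(Q)$ is non-zero on the component of dimension $d$.

\section{The classical algebras}\label{classical}
Let $\nu$ be a parameter and $\partial=d/dx$. The operators
\begin{equation}\label{triple}
e=\partial,\qquad h=\nu-1-2x\partial,\qquad f=(\nu-1)x-x^2\partial
\end{equation}
form an $sl_2$-triple. When $\nu=n$ is a positive integer, they act irreducibly on the space $U_n$ of polynomials of degree less than $n$. For a polynomial $w$, regarded as a multiplication operator, define
$$D(w)=\sum_{i=0}^m\alpha_i\,\partial^i\circ w\circ\partial^{m-i},\qquad \alpha_i=\binom{m+\nu}{m-i}\binom{m-\nu}{i}.$$
This is a way of writing the classical $m$-th transvectant. Note that $D(1)=\binom{2m}{m}e^m$ does not depend on $\nu$.

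\begin{lemma}\label{equiv}
The map $D$ intertwines the action of $sl_2$ on $U_d$ with the adjoint action of the operators \eqref{triple}.
\end{lemma}
\begin{proof}
For $e$ and $h$ this is immediate. Put $L_k=x^2\partial-kx$, so that $f=-L_{\nu-1}$. We have
$$\partial^jL_k=L_{k-2j}\partial^j+j(j-1-k)\partial^{j-1},\qquad L_{k+2m}\circ w=w\circ L_k+(L_{2m}w).$$
For $i+j=m$ it follows that
$$[L_{\nu-1},\partial^iw\partial^j]=\partial^i(L_{2m}w)\partial^j+i(i+\nu)\,\partial^{i-1}w\partial^j-j(j-\nu)\,\partial^iw\partial^{j-1}.$$
In $[L_{\nu-1},D(w)]$ the last two terms cancel out, because
$$(i+1)(i+1+\nu)\alpha_{i+1}=(m-i)(m-i-\nu)\alpha_i.\qedhere$$
\end{proof}

Set $w_j=x^j/j!$.

\begin{lemma}\label{cm}
There is an even polynomial $c_m(\nu)$, of degree at most $m(2m-1)$, such that
\begin{equation}\label{defc}
St_{2m}(D(w_0),\dots,D(w_{2m-1}))=c_m(\nu)\,\partial^m.
\end{equation}
Moreover $(m!)^{2m}c_m\in\Z[\nu]$.
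\end{lemma}
\begin{proof}
Let $a=\sum_{j<2m}\xi_jw_j$ and let $a_j$ be its $j$-th derivative. The left hand side of \eqref{defc} is the coefficient of $\xi_0\cdots\xi_{2m-1}$ in $D(a)^{2m}$. By the Leibniz rule, $D(a)^{2m}$ is a combination of operators
$$a_{j_1}\cdots a_{j_{2m}}\partial^l,\qquad j_1+\dots+j_{2m}+l=2m^2,$$
whose coefficients are integral forms of degree $2m$ in the $\alpha_i$. The $a_j$ anticommute and vanish for $j\ge2m$. So only $a_0a_1\cdots a_{2m-1}=\xi_0\cdots\xi_{2m-1}$ survives, and for it $l=m$. This proves \eqref{defc}.

Each $m!\,\alpha_i$ lies in $\Z[\nu]$ and has degree $m$, while $D(w_0)$ does not depend on $\nu$. This gives the integrality and the bound on the degree.

Finally, the anti-automorphism $x\mapsto x$, $\partial\mapsto-\partial$ sends $D(w)$ to $(-1)^m$ times the same operator with $\nu$ replaced by $-\nu$. Reversing $2m$ factors has sign $(-1)^m$. Applying the anti-automorphism to \eqref{defc}, we get $c_m(-\nu)=c_m(\nu)$.
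\end{proof}

At $\nu=m$ we have $D(w)=\binom{2m}{m}w\partial^m$. So the positivity in the next lemma is Dzhumadil'daev's result that $St_{2m}$ is not zero on the operators $w\partial^m$ \cite{Dz}. The idea of proving it with an odd variable is also his. We include the argument.

\begin{lemma}\label{pos}
$c_m(m)=\binom{2m}{m}^{2m}N$ for an integer $N$ with $1\le N\le(2m)^{m(2m-1)}$.
\end{lemma}
\begin{proof}
Here $N$ is the coefficient of $a_0\cdots a_{2m-1}\partial^m$ in $(a\partial^m)^{2m}$, where the $a_j$ may be regarded as free anticommuting symbols. For a finite set $S$ let $a_S$ be the product of the $a_j$, $j\in S$, in increasing order.

Multiplying $a_S$ on the left by $a=a_0$ gives either $0$ or $a_{S\cup\{0\}}$. Differentiating one factor of $a_S$ gives either $0$ or some $a_{S'}$, again with a plus sign. So no cancellation occurs when $(a\partial^m)^{2m}$ is expanded from right to left. In a term contributing to $N$, each derivative except the rightmost $m$ falls on one of fewer than $2m$ factors. This gives the upper bound.

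It remains to exhibit one such term. Define subsets of $\{1,\dots,2m-1\}$ by
$$S_0=\emptyset,\qquad S_k=\{m-k+1,\,m-k+3,\,\dots,\,m+k-1\}\quad(1\le k\le m).$$
For $m\le k\le2m-1$, let $S_k$ be the complement of $S_{2m-1-k}$. The two definitions agree for $k=m$. The set $S_k$ has $k$ elements, with sum $km$.

For every $j\geq1$, the set $S_{k+1}$ has at least as many elements $\ge j$ as $S_k$. For $k<m$ this follows from $S_k+1\subset S_{k+1}$, and for $k\ge m$ it follows by passing to complements. Thus $S_{k+1}$ is obtained from $S_k\cup\{0\}$ by $m$ unit increments. If we raise the largest elements first, the indices remain distinct. Hence $a_{S_{k+1}}$ occurs in the $m$-th derivative of $a\,a_{S_k}$. After $2m-1$ such steps and a last multiplication by $a$, we reach $a_0\cdots a_{2m-1}$.
\end{proof}

Now let $\nu=n>m$ be an integer. On $U_n$ we have
\begin{equation}\label{norm}
\tr(e^mf^m)=(m!)^2\sum_{i=0}^{n-1}\binom{n-1-i}{m}\binom{i+m}{m}=(m!)^2\binom{n+m}{d}\ne0 .
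\end{equation}
By Lemma \ref{equiv}, the operators $D(w_0),\dots,D(w_{2m})$ give a basis of the unique component of dimension $d$ of $sl(U_n)$. The last of them is a non-zero multiple of $f^m$. From \eqref{trace}, \eqref{defc} and \eqref{norm} we obtain:

\begin{proposition}\label{typeA}
For $n>m$, the form $\tr St_d$ is non-zero on the $d$-dimensional component of $sl(n)$ if and only if $c_m(n)\ne0$.
\end{proposition}

\begin{lemma}\label{reduce}
Let $\g$ be $sl(n)$, or $sp(n)$ with $n$ even, or one of $so(n)$, $so(n+1)$ with $n$ odd. If $n\le m$ or $c_m(n)\neq0$, then $\g$ satisfies $(H_d)$.
\end{lemma}
\begin{proof}
All exponents of $\g$ are less than $n$, so we may assume $n>m$. In the first three cases $\s$ acts irreducibly on $\C^n$. A component of $\g$ is then a component of $sl(n)$, and Proposition \ref{typeA} applies.

In the last case $\s\subset so(n)$, and $\g=so(n)\oplus\mf p$ with $\mf p$ a component of dimension $n$. A primitive form of degree $d$ can be written $\omega=a\,\tr St_d+b\,t(\mathrm{Pf})$. The first term is present only if $m$ is odd, and the second only if $d=n$. The Pfaffian vanishes on $so(n)$. So if $a\ne0$, then $\omega$ is non-zero on the $d$-dimensional component of $so(n)$.

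Suppose $a=0$. Identify $\g$ with $\bigwedge^2\C^{n+1}$ and let $\varepsilon_i$ be an orthonormal basis of $\C^{n+1}$. The $v_i=\varepsilon_i\wedge\varepsilon_{n+1}$, $i\le n$, form a basis of $\mf p$, and $[v_i,v_j]$ is a fixed non-zero multiple of $\varepsilon_i\wedge\varepsilon_j$. The polarized Pfaffian is proportional to the exterior product. So all the terms of $t(\mathrm{Pf})(v_1,\dots,v_n)$ are equal and non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemmas \ref{cm} and \ref{pos}, $c_m$ is a non-zero even polynomial of degree less than $2m^2$. So it has fewer than $m^2$ positive zeros. By Lemma \ref{reduce}, each zero accounts for at most three algebras.

If $n>m$ is an integer zero, then $n-m$ divides the positive integer
$$(m!)^{2m}c_m(m)=\big((2m)!/m!\big)^{2m}N\le(2m)^{4m^2}.$$
Hence $n<d^{d^2}$.
\end{proof}

\section{Two congruences}
In this section $p$ is an odd prime and $R=\Z_{(p)}$. Units are units of $R$, and a bar denotes reduction modulo $p$. Given a highest weight vector $E$ of weight $2m$ for the adjoint action of $\{e,h,f\}$, we set
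$$E_j=\frac{(\ad f)^jE}{j!}\qquad(0\le j\le2m).$$

The first congruence is proved by counting orbits of a group of order $p$, a device familiar from Drisko's work on Latin squares \cite{Dr}.

\begin{proposition}\label{first}
Suppose $p=d$. Let $L$ be a free $R$-module of finite rank and $\{e,h,f\}$ an $sl_2$-triple in $\End L$, with $f^j/j!\in\End L$ for all $j$. Let $E\in\End L$ be a highest weight vector of weight $2m$. If $\tr(Ef^m)$ is a unit, so is
$$\gamma=\tr\big(St_{2m}(E_0,\dots,E_{2m-1})E_{2m}\big)=\frac1p\tr St_p(E_0,\dots,E_{2m}).$$
\end{proposition}
\begin{proof}
Put $u(z)=\exp(zf)$ and $E(z)=u(z)Eu(-z)=\sum_jz^jE_j$. The polynomial
$$G(z_0,\dots,z_{p-1})=\tr\big(E(z_0)\cdots E(z_{p-1})\big)$$
has coefficients in $R$. It is invariant under cyclic permutations of the variables, and under translating all of them by the same amount. It is homogeneous of degree $mp$, because the trace vanishes on vectors of non-zero weight.

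Let $\Delta=\prod_{i<j}(z_j-z_i)$, which also has degree $mp$. The alternating sum of $G$ over $S_p$ equals $\Delta\cdot\tr St_p(E_0,\dots,E_{2m})$. Dividing by $p$, we get
\begin{equation}\label{sum}
\gamma\,\Delta(z)=\sum_{\sigma}\epsilon_\sigma\,G(z_{\sigma(0)},\dots,z_{\sigma(p-1)}),
\end{equation}
where $\sigma$ runs over the permutations of $\F_p$, modulo precomposition with translations.

Evaluate \eqref{sum} at $z_i=i$ and reduce modulo $p$. The group $\F_p$ acts on the index set by $\sigma\mapsto\sigma+b$, and preserves the terms. So only its fixed points contribute. They are the classes of $\sigma(i)=ai$, with $a\in\F_p^*$. For such a $\sigma$, the homogeneity of $\Delta$ gives $\epsilon_\sigma\equiv a^{mp}$, and $G$ is multiplied by $a^{mp}$ as well. Since $a^{2m}=1$, we find
$$\gamma\,\Delta(0,\dots,p-1)\equiv-G(0,\dots,p-1).$$
With $u=u(1)$ we have $u(-p)\equiv1$, and therefore
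$$G(0,\dots,p-1)=\tr\big((Eu)^p\,u(-p)\big)\equiv(\tr Eu)^p\equiv\tr Eu=\frac{\tr(Ef^m)}{m!}.\qedhere$$
\end{proof}

\begin{corollary}\label{primeA}
If $p=d$, then $c_m(n)$ is a unit for every integer $n$.
\end{corollary}
\begin{proof}
Since $c_m\in R[\nu]$, we may assume $m<n\le m+p$. Let $L\subset U_n$ be the $R$-span of the monomials, and let $E=e^m$. We have $f^jx^i/j!=\binom{n-1-i}{j}x^{i+j}$, and $\tr(Ef^m)$ is a unit by \eqref{norm}. Hence $\gamma$ is a unit.

By Lemma \ref{equiv}, each $E_j$ is a unit multiple of $D(w_j)$. So $\gamma$ is a unit multiple of $c_m(n)\tr(E_0E_{2m})$, and both factors lie in $R$.
\end{proof}

The second congruence rests on the principle that free summands of a representation of $\Z/p$ can be discarded, as in the construction of fusion rings in \cite{GM}.

\begin{proposition}\label{second}
Suppose $p=d+2>5$. Let $\g_R$ be an $R$-form of $\g$ containing $e,h,f$ and a highest weight vector $E$ of a component $V$ of dimension $d$. Let $B$ and $Q$ be invariant symmetric multilinear forms in $2$ and $m+1$ arguments, with values in $R$ on $\g_R$. If $B(E_0,E_{2m})$ and $Q(E,f,\dots,f)$ are units, so is $t(Q)(E_0,\dots,E_{2m})$.
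\end{proposition}
\begin{proof}
Let $V_R\subset\g_R$ be the $R$-span of the $E_j$. It is stable under $e,h,f$ and under $u=\exp(\ad f)$.

The $\s$-module $\bigwedge^2V$ is a sum of irreducible modules of dimensions $k=3,7,\dots,2p-7$. The Casimir element $h^2+2ef+2fe$ acts on them by $k^2-1$, and in this list $k^2\equiv9\pmod p$ only for $k=3$. Hence $\bigwedge^2V_R=S\oplus P$, where $S$ is a lattice in the three-dimensional summand and $P$ is a lattice in the sum of the others.

Through $u$, the reductions of these lattices are modules for $\Z/p$. Write $J_k$ for the Jordan block of size $k$. Then $\bar V_R=J_{p-2}$ and $\bar S=J_3$. The module $J_{p-2}$ is the kernel of a surjection from the free module $J_p$ to $J_2$. So, up to free summands,
$$J_{p-2}\otimes J_{p-2}\cong J_2\otimes J_2\cong J_1\oplus J_3.$$
By the Krull--Schmidt theorem, $\bar P$ is either free or the sum of $J_1$ and a free module. Its dimension is $p(p-5)/2$, so it is free.

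By \eqref{trans}, $t(Q)(E_0,\dots,E_{2m})$ is the value of an invariant linear form on an invariant vector of $V_R\otimes(\bigwedge^2V_R)^{\otimes m}$. This module is the direct sum of $V_R\otimes S^{\otimes m}$ and a lattice whose reduction is free. In a free $\F_p[\Z/p]$-module, every invariant vector is the sum of an orbit, so it is killed by every invariant linear form. Modulo $p$ we may therefore replace the bracket by its composition with the projection onto $S$.

Since $\s$ is the only three-dimensional component of $\g$, this amounts to replacing $Y$ by its orthogonal projection $M=M_ee+M_hh+M_ff$ onto $\s$. Thus
\begin{equation}\label{loc}
Q(X,M,\dots,M)=\beta\,\xi_0\cdots\xi_{2m},\qquad\beta\in R,\qquad\beta\equiv t(Q)(E_0,\dots,E_{2m}).
\end{equation}

We compute $\beta$, viewing the $\xi_j$ as the basis of $V^*$ dual to the $E_j$. The map $v\mapsto Q(v,M,\dots,M)$ from $V$ to $\bigwedge^{2m}V^*$ is $\s$-equivariant. By Schur's lemma it is a constant $c$ times the contraction of $\xi_0\cdots\xi_{2m}$ with $v$. It follows that $\beta=dc$. Taking $v=E$ and comparing weights, we get
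$$c\,\xi_1\cdots\xi_{2m}=Q(E,f,\dots,f)\,M_f^m,\qquad M_f=B(Y,e)/B(f,e).$$
Now $B([E_i,E_j],e)=(2m-i+1)B(E_{i-1},E_j)$ vanishes unless $i+j=2m+1$. Moreover $B(E_k,E_{2m-k})=(-1)^k\binom{2m}{k}B(E_0,E_{2m})$. Hence
$$B(Y,e)=\sum_{i=1}^m b_i\,\xi_i\xi_{2m+1-i},$$
with all $b_i$ units. Therefore $\beta$ is a unit times $B(f,e)^{-m}$. Both $\beta$ and $B(f,e)$ lie in $R$, so $\beta$ is a unit, and \eqref{loc} gives the claim.
\end{proof}

\section{The exceptional algebras}
Let $\g$ be of type $E$, with Weyl group $W$. Fix a Chevalley basis with generators $e_i,h_i,f_i$, numbered as in \cite{Bou}. Write the sum of the positive coroots as $h=\sum k_ih_i$, and take
$$e=\sum e_i,\qquad f=\sum k_if_i.$$
The integers $k_i$ and the dimensions of the components are as follows.
$$\begin{array}{c|l|l}
\g&k_1,\dots,k_r&\text{dimensions}\\\hline
E_6&16,22,30,42,30,16&3,9,11,15,17,23\\
E_7&34,49,66,96,75,52,27&3,11,15,19,23,27,35\\
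E_8&92,136,182,270,220,168,114,58&3,15,23,27,35,39,47,59
\end{array}$$
Let $d>3$ be one of these dimensions, with $(\g,d)\neq(E_7,15),(E_8,35)$, and let $V$ be the component of dimension $d$. Put $p=d$ if $d$ is prime, and $p=d+2$ otherwise. In every case $p$ is a prime, $p\ge11$, and $p$ does not divide $|W|$. The table also shows that
\begin{equation}\label{sep}
\text{no other component has dimension congruent to $\pm d$ modulo $p$.}
\end{equation}

Let $\g_R$ be the $R$-span of the Chevalley basis. Let $\mf l$ be the subalgebra generated by the $e_i,f_i$ with $p\nmid k_i$, so that $\bar f$ is a regular nilpotent element of $\bar{\mf l}$. We have $\mf l=\g$ except in the following six cases.
$$\begin{array}{c|cccccc}
&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}&\text{(e)}&\text{(f)}\\\hline
\g&E_6&E_6&E_7&E_8&E_8&E_8\\
d&9&11&11&15&23&27\\
p&11&11&11&17&23&29\\
\mf l&A_5&A_5&A_1\times A_5&A_7&D_7&E_7
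\end{array}$$
In all cases $p$ exceeds the Coxeter number of each simple factor of $\mf l$.

\begin{lemma}\label{lattice}
Every irreducible representation $\pi$ of $\g$ contains an $R$-lattice stable under $\g_R$ and under all $\pi(f)^j/j!$.
\end{lemma}
\begin{proof}
The restricted $p$-th power of $\bar f$ lies in $\bar{\mf l}$ and has degree $-p$ in the grading by height. So it is zero.

Let $\pi_0$ be a representation of dimension $27$, $56$ or $248$, according to the type, and choose an admissible lattice in it. On this lattice $\pi_0(f)^p$ is divisible by $p$. Moreover $\pi_0(f)^{59}=0$ and $59<p^2$. For $j<p^2$ the exponent of $p$ in $j!$ is $\lfloor j/p\rfloor$, so the lemma holds for $\pi_0$.

The representation $\pi_0$ is faithful for the simply connected group. Hence any $\pi$ embeds in a tensor power of $\pi_0$, and we intersect it with the tensor power of the lattice.
\end{proof}

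We shall use Veldkamp's modular version of theorems of Chevalley and Kostant \cite{V}. Let $k=\overline{\F}_p$. Consider the Lie algebra over $k$ of a simply connected semisimple group, and assume that $p$ does not divide the order of the Weyl group. Then:
\begin{itemize}
\item restriction identifies the invariant polynomials with the Weyl group invariants on a Cartan subalgebra;
\item they form a polynomial ring, with generators of the same degrees as over $\C$;
\item the differentials of the generators are linearly independent at every regular element.
\end{itemize}
In particular, an indecomposable homogeneous invariant has non-zero differential at a regular nilpotent element.

\begin{lemma}\label{unit}
For some irreducible $\pi$, the linear form $\ell(x)=\tr(\pi(x)\pi(f)^m)$ on $\g_R$ is non-zero modulo $p$.
\end{lemma}
\begin{proof}
The differential of $Q_\pi$ at $f$ is $(m+1)\ell$. Let $\h$ and $\h_{\mf l}$ be the Cartan subalgebras of $\g$ and $\mf l$, taken over $k$. By Veldkamp's theorem for $\mf l$, it suffices to find $\pi$ such that $Q_\pi$ restricts to an indecomposable invariant on $\h_{\mf l}$.

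Since $m+1<p$, the $(m+1)$-th powers of weights span $S^{m+1}(\h^*)$. Since $p\nmid|W|$, their sums over $W$-orbits span the $W$-invariants of degree $m+1$. Orbit sums are integral combinations of characters, so the $Q_\pi|_\h$ span these invariants too. It is thus enough to find any $W$-invariant of degree $m+1$ with indecomposable restriction to $\h_{\mf l}$. If $\mf l=\g$ we take a basic invariant.

\smallskip
{\sl Cases (a) and (f).} Let $q=5$ in case (a) and $q=7$ in case (f). Then $\mf l$ has a root subsystem of type $A_{q-1}$. Let $0\neq y\in\h_{\mf l}$ be an eigenvector of a Coxeter element of this subsystem, for a primitive $q$-th root of unity. Homogeneous invariants of degree prime to $q$ vanish at $y$.

For both $\g$ and $\mf l$, the only degree of a basic invariant divisible by $q$ is $m+1$. Some basic invariant of $W$ is non-zero at $y$, so the one of degree $m+1$ is. Its restriction to $\h_{\mf l}$ is indecomposable, because all basic invariants of $\mf l$ of smaller degree vanish at $y$.

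\smallskip
{\sl Cases (b)--(e).} Let $\mf l'$ be the largest simple factor of $\mf l$, and let $U$ be its defining representation, of dimension $n$. Put $j=m+1$. For a representation $\rho$ of $\mf l'$ write
$$\tr\rho(x)^j=\iota(\rho)\tr_Ux^j+\text{decomposable invariants}.$$
Here $\tr_Ux^j$ is a basic invariant over $k$, and all coefficients lie in $R$. As $j$ is even, $\iota(\rho^*)=\iota(\rho)$. Expanding characters, we find
\begin{gather*}
\iota(U\otimes U^*)=2n,\qquad\iota({\textstyle\bigwedge^2}U)=n-2^{j-1},\\
\iota({\textstyle\bigwedge^3}U)=\tfrac12\big(n^2-(2^j+1)n\big)+3^{j-1}.
\end{gather*}
The sum $\Sigma$ of the two half-spin representations of $D_7$ has character $\prod_{i=1}^72\cosh(x_i/2)$. Expanding its logarithm, we obtain for $j=12$
$$\iota(\Sigma)=64\cdot\frac{(2^{12}-1)B_{12}}{12}=-5528,$$
where $B_{12}=-691/2730$ is a Bernoulli number.

Up to trivial summands and dualization of summands, $\pi_0$ restricts to $\mf l'$ as follows.
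$$\begin{array}{c|c|l|l}
&j&\pi_0|_{\mf l'}&\iota(\pi_0)\\\hline
\text{(b)}&6&2U+\bigwedge^2U&2-26=-24\\[2pt]
\text{(c)}&6&6U+\bigwedge^3U&6+66=72\\[2pt]
\text{(d)}&8&U\otimes U^*+2(U+\bigwedge^2U+\bigwedge^3U)&16+2(1-120+1191)=2160\\[2pt]
\text{(e)}&12&\bigwedge^2U+2U+\Sigma&-2034+2-5528=-7560
\end{array}$$
None of these four numbers has a prime factor greater than $7$. So we can take $\pi=\pi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
For $d=3$ the primitive form is a multiple of $B([x,y],z)$, with $B$ the Killing form, and it is non-zero on $\s$. So let $d>3$.

For $\g$ classical and $d$ prime, $(H_d)$ follows from Corollary \ref{primeA} and Lemma \ref{reduce}. In type $G_2$ we have $d=11$. The principal $sl_2$ acts irreducibly on the $7$-dimensional representation, so Corollary \ref{primeA} and Proposition \ref{typeA} apply with $n=7$.

Let $\g$ be of type $E$, and let $d,p,V$ be as above. Normalize the invariant form $B$ so that the roots have square length $2$. It is then unimodular on $\g_R$. By \eqref{sep}, the eigenvalue of the Casimir element of $\s$ on $V$ differs modulo $p$ from all its other eigenvalues on $\g$. Hence $V_R=V\cap\g_R$ is an orthogonal direct summand of $\g_R$.

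Let $E$ generate the highest weight line of $V_R$. Since $2m<p$, the $E_j$ form a basis of $V_R$. As $B$ is unimodular on $V_R$, the number $B(E_0,E_{2m})$ is a unit.

Choose $\pi$ as in Lemma \ref{unit}. The form $\ell$ vanishes on $[f,\g]$ and on vectors of weight different from $2m$. So it factors through the projection onto the line of $E$, and
$$\ell(E)=Q_\pi(E,f,\dots,f)$$
is a unit. If $p=d$, we apply Proposition \ref{first} to a lattice provided by Lemma \ref{lattice}. If $p=d+2$, we apply Proposition \ref{second} to $Q_\pi$, whose polarization has values in $R$ because $m+1<p$. In both cases $t(Q_\pi)$ is non-zero on $V$.

Finally, the subalgebra $F_4\subset E_6$ contains a principal $sl_2$ of $E_6$, so its components are components of $E_6$. By \eqref{trace}, the restriction of $t(Q_\pi)$ to $F_4$ is $t(Q_{\pi|F_4})$. So type $F_4$ follows from type $E_6$.

This proves (3). The two excluded degrees are composite, so (2) follows as well.
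\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $c_m(n)=0$ for an integer $n>m$, then $sl(n)$ does not satisfy $(H_d)$, by Proposition \ref{typeA}. The converse follows from Lemma \ref{reduce} and Theorem \ref{main}.
\end{proof}

\begin{remark}
In the two remaining exceptional cases $p=d+2$ is prime, but $\g$ also has a component of dimension $d+4\equiv-d\pmod p$. So \eqref{sep} fails.

As for the classical algebras, a direct expansion, not used above, gives $c_1=4$ and $c_2=108(44-5\nu^2)$, and shows that $c_3$ is proportional to
$$7\nu^8-2093\nu^6+131089\nu^4-2946615\nu^2+21701196 .$$
This polynomial changes sign between $\nu=14$ and $\nu=15$. Thus the sign of $c_m(n)$ need not be constant for $n>m$.
\end{remark}

\end{document}
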